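\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Commensurated subgroups and Casson towers]{Commensurated subgroups and Casson towers of height three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Casson tower of height three contains a locally flat M\"obius band bounded by its attaching circle, and that some towers of height two do not. The proof uses a new version of the disk embedding theorem, valid for arbitrary fundamental groups: it suffices that the loops carried by the disks and their algebraic duals lie in a good commensurated subgroup. As another application, a tower of height three in a $4$-manifold gives rise to a flat disk whenever the meridian of its first stage has finite order. We do not decide whether every tower of height three contains a flat disk.
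\end{abstract}

\maketitle

\section{Introduction}

A sufficiently tall Casson tower is known to contain a locally flat embedded disk bounded by its attaching circle, and the least height for which this holds has not been determined. Freedman \cite{F1} proved that height six suffices. The bound was lowered to five by Gompf and Singh \cite{GS}, and to four by Cha and Powell \cite{CP}. Freedman \cite{F2} also treated the tower of height three with a single double point at each stage. For general towers of height three the question, discussed in \cite[Section 1.1]{CP}, is open.

The difficulty lies in the fundamental group. The disk embedding theorem \cite{FQ, PRT} holds for {\em good} groups. These include the groups of subexponential growth \cite{FT1, KQ} and, by recent work of Krushkal \cite{K}, all amenable groups. The fundamental group of a tower is free, of arbitrarily large rank, and a proof that nonabelian free groups are not good has been announced in \cite{O}. Our first result shows that in spite of this, all double points of the first stage of a tower of height three can be removed at the cost of a single crosscap.

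\begin{thm} \label{Main theorem} \sl
In every Casson tower of height three the attaching circle bounds a locally flat embedded M\"obius band. There is a Casson tower of height two in which it does not.
\end{thm}

Thus the minimal height problem has the answer three when the disk is replaced with a M\"obius band. This falls short of solving the problem for disks; the point where our argument stops is explained at the end of section \ref{towers section}.

The proof rests on a disk embedding theorem in which goodness is required only of a subgroup. Recall that a subgroup $A$ of a group $\pi$ is {\em commensurated} if $A\cap sAs^{-1}$ has finite index in $A$ for each $s\in\pi$. Finite subgroups and amenable normal subgroups are examples of good commensurated subgroups.

\begin{thm} \label{disk theorem} \sl
Let $M$ be a connected oriented smooth $4$-manifold. Let $f_1,\ldots,f_k$ be properly immersed framed disks in $M$ with disjoint embedded boundaries, and let $g_1,\ldots,g_k$ be framed immersed spheres with $\lambda(f_i,g_j)=\delta_{ij}$ in $\Z[\pi_1M]$. Suppose that
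\begin{enumerate}
\item the intersection and self-intersection numbers vanish for at least one of the two families $\{f_i\}$, $\{g_i\}$, and
\item the image of $\pi_1Z$ lies in a good commensurated subgroup of $\pi_1M$, where $Z$ is the union of the disks, the spheres and their whiskers.
\end{enumerate}
Then the framed circles $\partial f_i$ bound disjoint locally flat framed disks in $M$.
\end{thm}

If $\pi_1M$ is good, this is the usual disk embedding theorem. The closest earlier results for arbitrary groups concern the opposite extreme, where the image of $\pi_1Z$ is trivial. Freedman and Quinn \cite[Chapter 6]{FQ} embed such $\pi_1$-null surgery kernels in an s-cobordant manifold. Freedman and Teichner \cite{FT2} extended this result and used it to slice Whitehead doubles, see also \cite{CKP}. The application to towers requires a nontrivial image of $\pi_1Z$, and it requires the disks to lie in the given manifold.

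The proof of theorem \ref{disk theorem} combines finger moves with a group ring version of the Milnor relation $[x,x^g]=1$. We puncture the Whitney disks at all of their intersection points. What remains carries no new elements of $\pi_1M$, but the intersection numbers are now correct only modulo the ideal generated by the elements $1-x$, where $x$ runs over the punctures. Errors in which the same puncture occurs twice, in a suitable sense, can be cancelled by spheres created by finger moves. Commensuration ensures that all errors of sufficiently high order are of this kind. This is modeled on Milnor's proof that his link groups are nilpotent \cite{M}. The idea of achieving $\pi_1$-nullity through a repetition forced by counting comes from \cite{FT1, FT2, KQ}.

Another application concerns towers of height three embedded in a $4$-manifold. Cha and Powell \cite[Theorem B]{CP} find a flat disk provided that the fundamental group of the whole tower, with a first stage surface removed, has good image. Theorem \ref{meridian theorem} reaches the same conclusion from a condition on a single element, the meridian of the first stage.

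Section \ref{Milnor section} contains the two lemmas on the Milnor relation. Section \ref{problems section} recalls Casson towers and sets up the disk embedding problems. Theorem \ref{disk theorem} is proved in section \ref{proof section}, and the applications to towers are given in section \ref{towers section}.

\section{Finger moves and the Milnor relation} \label{Milnor section}

We start by fixing notation; see \cite[Chapter 1]{FQ} for details. All $4$-manifolds are smooth and oriented, and immersed surfaces are smooth and generic. Only the embedded surfaces in the conclusions are topological, and ``flat'' means locally flat. The symbol $\nu$ denotes an open regular neighborhood. A sphere is {\em framed} if its normal bundle is trivial, and a disk is framed if the given framing of its boundary extends over its normal bundle.

For surfaces with whiskers in a manifold with fundamental group $\pi$, the intersection number $\lambda$ takes values in $\Z[\pi]$. The self-intersection number $\mu$ of a framed surface takes values in $\Z[\pi]/\{a-\bar a\}$, where $\bar g=g^{-1}$. We have
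\begin{gather*}
\lambda(au,bv)=a\lambda(u,v)\bar b,\qquad \lambda(u,u)=\mu(u)+\overline{\mu(u)},\\
\mu(au)=a\mu(u)\bar a,\qquad \mu(u+v)=\mu(u)+\mu(v)+\lambda(u,v)
\end{gather*}
for framed spheres. The last formula also holds when $u$ is a framed disk, and tubing with $v$ does not change its framed boundary.

By a lemma of Casson \cite{C}, a finger move between two sheets changes the fundamental group of their complement by adding one relation: the meridians at the two ends of the guiding arc commute. If both ends lie on the same sheet, this is the Milnor relation $[x,gxg^{-1}]=1$. The corresponding element of the group ring is
\begin{equation} \label{rho}
\rho(x,g)=(1-x)(1-gxg^{-1})=(1-x)\,g\,(1-x)\,g^{-1}.
\end{equation}

\begin{lemma} \label{nilpotent lemma} \sl
Let $G_0$ be a normal subgroup of finite index $d$ in a group $G$, and let $x_1,\ldots,x_r\in G_0$. Let $I\subset \Z[G]$ be the two-sided ideal generated by the elements $1-x_h$, and let $J$ be the two-sided ideal generated by the elements $\rho(x_h,g)$ with $g\in G_0$. Then $I^{rd+1}\subset J$.
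\end{lemma}

{\em Proof.} Set $n=rd+1$. The ideal $I^n$ is spanned by the products
$$g_0(1-x_{h_1})g_1(1-x_{h_2})\cdots (1-x_{h_n})g_n,\qquad g_i\in G.$$
Label the $i$-th parenthesis by the index $h_i$ and the coset $g_0\cdots g_{i-1}G_0$. Two of the parentheses, say $i<j$, have the same label. Then $g_i\cdots g_{j-1}\in G_0$. Since $G_0$ is normal and contains each $x_h$, the part of the product between these two parentheses is an integer combination of elements of $G_0$. By (\ref{rho}) the product is in $J$.
\qed

\smallskip

The next lemma realizes the elements (\ref{rho}) as intersection numbers. The spheres in it are relatives of the Whitney and accessory spheres of Schneiderman and Teichner \cite{ST}. Let $B$ be the unit ball in $\R^4$, and let $D_1,D_2$ be its intersections with the planes $\{(\pm\frac12,0)\}\times\R^2$. The group $\pi_1(B\sm(D_1\cup D_2))$ is freely generated by meridians $x_1,x_2$. We choose them to be based loops in $\partial B\cap(\R^3\times 0)$.

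\begin{lemma} \label{sphere lemma} \sl
After four finger moves between $D_1$ and $D_2$ in the interior of $B$, the exterior $Y$ of the two disks has $\pi_1Y=\langle x_1,x_2\rangle\cong\Z^2$, and $Y$ contains framed immersed spheres $e,e'$ with
$$\mu(e)=\mu(e')=0,\qquad \lambda(e,e')=(1-x_1)(1-x_2).$$
\end{lemma}

{\em Proof.} The hyperplane $\R^3\times 0$ cuts $B$ into two balls $B_\pm$. Let $e'$ be a small unknotted sphere in $B_+$, away from the disks, with meridian $m$. The complement of $D_1\cup D_2\cup e'$ in $B_+$ has free fundamental group on $x_1,x_2,m$. Perform two finger moves in $B_+\sm e'$, adding the relations
$$[x_1,x_2]=1,\qquad [x_1,mx_2m^{-1}]=1.$$
Let $Y_+$ be the exterior of the resulting disks in $B_+$. It contains $e'$, and $\pi_1Y_+=\Z^2$. Consider the exact sequence with coefficients in $R=\Z[\Z^2]$,
$$\pi_2Y_+=H_2(Y_+;R)\longrightarrow H_2(Y_+,Y_+\sm e';R)\cong R\longrightarrow H_1(Y_+\sm e';R).$$
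The first map is $\lambda(\,\cdot\,,e')$. The last group is the abelianization of the kernel of $\pi_1(Y_+\sm e')\to\Z^2$, and the second map sends $1$ to $[m]$. The element $mx_2m^{-1}x_2^{-1}$ of this kernel represents $(1-x_2)[m]$, and the two relations show that it commutes with $x_1$. Therefore $(1-x_1)(1-x_2)[m]=0$. By exactness there is an immersed sphere $u$ in $Y_+$ with $\lambda(u,e')=(1-x_1)(1-x_2)$. Since $Y_+$ is spin, $u$ may be made framed by adding cusps.

Now reflect in the hyperplane, and perform the mirror images of the two finger moves in $B_-$. The reflection reverses the orientation of $Y$ and fixes $x_1,x_2$. So the mirror image $u'$ of $u$ satisfies $\mu(u')=-\mu(u)$. It is disjoint from $u$ and $e'$, and $e=u+u'$ has the required properties.
\qed

\section{Disk embedding problems} \label{problems section}

The usual disk embedding theorem will be applied in the following form, where the algebraic hypotheses hold in a subset and goodness is measured in the ambient manifold.

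\begin{lemma} \label{relative lemma} \sl
Let $Q$ be a connected open subset of $M$ such that the image of $\pi_1Q\to\pi_1M$ lies in a good subgroup. Let $f_i$ be proper framed disks in $Q$ with disjoint embedded boundaries, and let $g_i$ be framed spheres in $Q$. Suppose that over $\Z[\pi_1Q]$
$$\lambda(f_i,g_j)=\delta_{ij},\qquad \mu(f_i)=0,\qquad \lambda(f_i,f_j)=0\ \text{ for } i\neq j.$$
Then the framed circles $\partial f_i$ bound disjoint flat framed disks in $M$.
\end{lemma}

{\em Proof.} For $Q=M$ this is \cite[Corollary 5.1B]{FQ}; detailed accounts of the constructions are given in \cite{BKKPR, PRT}. The following steps of the proof make no assumption on the fundamental group, and we carry them out in $Q$. A regular homotopy makes the $g_i$ geometrically dual to the $f_i$. The double points of $f=\bigcup f_i$ are then paired by framed Whitney disks with interiors in $Q\sm f$. Clifford tori provide these with framed algebraically dual spheres in $Q\sm f$, whose intersection and self-intersection numbers vanish. By \cite[Lemma 3.3]{FQ} the Whitney disks may be replaced with properly immersed capped gropes $G^c$ of height two in $Q\sm\nu f$, with the same framed boundary, whose bottom stages $G_1$ have geometrically dual spheres.

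The disk embedding theorem for capped gropes \cite[Section 3]{CP} applies to properly immersed capped gropes of height at least $1.5$ in a manifold $M'$. It gives disjoint flat disks with the same framed boundary, provided that the image of $\pi_1(\nu G^c\sm G_1)\to\pi_1(M'\sm G_1)$ is good for every basepoint. Take $M'=M\sm\nu f$. Because of the dual spheres, $\pi_1(M'\sm G_1)\cong\pi_1M$. Since $\nu G^c\subset Q$, and subgroups of good groups are good, the theorem applies. Whitney moves along the resulting disks embed $f$.
\qed

\smallskip

Next we recall Casson towers \cite{C, F1, CP}. A {\em kinky handle} is a $2$-handle with finitely many self-plumbings. It is a regular neighborhood of its core, an immersed disk. Its boundary contains a framed attaching circle, and one framed {\em accessory circle} for each double point. Attaching $2$-handles along all accessory circles produces a standard $2$-handle with the same framed attaching circle. A Casson tower of height one is a kinky handle. A tower of height $n+1$ is obtained from one of height $n$ by attaching a kinky handle along each accessory circle of the top stage. There is no restriction on the numbers or the signs of the double points.

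Let $T$ be a tower of height three, let $T_1\subset T_2\subset T$ be the subtowers of heights one and two, and let $C$ be the core of $T_1$. Take $\nu C$ to be thin, and set
$$T^\circ=T\sm\nu C,\qquad T_i^\circ=T_i\sm\nu C.$$
The closure of $\nu C$ is a smaller copy of $T_1$, with framed accessory circles $a_1,\ldots,a_k\subset\partial T^\circ$, and $T_1^\circ$ is a collar. Let $t$ be a meridian of $C$.

\begin{lemma} \label{tower lemma} \sl
The image of $\pi_1T_2^\circ\to\pi_1T^\circ$ is generated by $t$. The framed circles $a_i$ bound framed disks $f_i$ in $T_2^\circ$, and there are framed spheres $g_i$ in $T_2^\circ$, such that over $\Z[\pi_1T^\circ]$ the $f_i$ have vanishing intersection and self-intersection numbers and $\lambda(f_i,g_j)=\delta_{ij}$.
\end{lemma}

{\em Proof.} Let $H$ be the result of attaching $2$-handles to $T_2$ along the accessory circles of its second stage, and let $H^\circ=H\sm\nu C$. These circles are null-homotopic in the third stage of $T$. Therefore $\pi_1T_2^\circ\to\pi_1T^\circ$ factors through $\pi_1H^\circ$, and it suffices to compute in $H^\circ$.

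In $H$ the kinky handles of the second stage have become standard $2$-handles, so $H$ is itself a standard $2$-handle. Their cores, extended across the collar $T_1^\circ$, are disjoint embedded framed disks $c_i\subset H^\circ$ bounded by the $a_i$. Since $H$ is a regular neighborhood of $C\cup\bigcup c_i$, the complement of this union in $H$ is homotopy equivalent to the complement of the unknotted attaching circle in $\partial H=S^3$. Its fundamental group is infinite cyclic, generated by $t$. A meridian of $c_i$ has linking number zero with $C$, so it is trivial in this group. It follows that $\pi_1H^\circ=\langle t\rangle$, and that the $c_i$ have geometrically dual spheres $c_i^*$ in $H^\circ$.

Define a map $H^\circ\to T_2^\circ$ which is the identity on $T_1^\circ$ and sends each second stage $2$-handle into the corresponding kinky handle. This is possible because the attaching circle of a kinky handle is null-homotopic in it. The composition $H^\circ\to T_2^\circ\subset H^\circ$ is homotopic to the identity relative to $T_1^\circ$, since the $2$-handles are contractible. Let $f_i,g_i$ be generic immersions approximating the images of $c_i,c_i^*$. Add cusps so that $f_i$ is regularly homotopic to $c_i$ in $H^\circ$, and so that $g_i$ is framed; the latter is possible since $T$ is spin. Then the $f_i$ are framed, and all intersection numbers have the stated values in $H^\circ$.
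\qed

\section{Proof of theorem \ref{disk theorem}} \label{proof section}

Let $A\subset\pi=\pi_1M$ be a good commensurated subgroup containing the image of $\pi_1Z$. We will construct an open set $Q$ whose fundamental group maps to $A$, together with disks and spheres in $Q$ satisfying the hypotheses of lemma \ref{relative lemma}.

It is convenient to record intersection numbers by $k\times k$ matrices. Let $P_{ij}=\lambda(f_i,g_j)$. Let $F$ be the upper triangular matrix with $F_{ij}=\lambda(f_i,f_j)$ for $i<j$ and with $F_{ii}$ a representative of $\mu(f_i)$. Define $\Gamma$ in the same way for the $g_i$. The matrices $F$ and $\Gamma$ are considered up to adding matrices of the form $S-S^*$, where $*$ is the conjugate transpose. Any representative $F$ determines $\mu(f_i)$ as the class of $F_{ii}$, and $\lambda(f_i,f_j)$ as $(F+F^*)_{ij}$. Write $f,g$ for the columns $(f_i),(g_i)$. For matrices $\xi,\eta$ over the group ring, replacing $f$ with $f+\xi g$ has the effect
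\begin{equation} \label{move f}
F\longmapsto F+\xi P^*+\xi\Gamma\xi^*,\qquad P\longmapsto P+\xi(\Gamma+\Gamma^*),
\end{equation}
and replacing $g$ with $\eta g$ has the effect
\begin{equation} \label{move g}
P\longmapsto P\eta^*,\qquad \Gamma\longmapsto\eta\Gamma\eta^*.
\end{equation}

\smallskip

{\em Puncturing the null-homotopies.} The three matrices are defined over $\Z[\pi_1Z]$. By assumption $P=1$ over $\Z[\pi]$, and one of $F,\Gamma$ is equivalent to zero. These statements use only finitely many equalities between elements of $\pi_1Z$ which hold in $\pi$. Therefore there are a complex $K$, obtained from $Z$ by attaching finitely many new $2$-cells, and a map $\phi\co K\to M$ extending the inclusion of $Z$, such that the same statements hold over $\Z[\pi_1K]$. Note that $\phi_*\pi_1K\subset A$.

By general position $\phi$ is an embedding except for finitely many transverse double points $p_1,\ldots,p_r$ between nonsingular sheets of $K$. At each $p_h$ at least one of the two sheets belongs to a new $2$-cell. Choose such a sheet, and let $\Delta_h\subset K$ be a small disk around $p_h$ in the {\em other} sheet. The disk $\Delta_h$ may belong to some $f_i$, to some $g_i$, or to a new cell.

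The complex $K\sm\bigcup\operatorname{int}\Delta_h$ is embedded by $\phi$. Let $N$ be a thin closed regular neighborhood of its image. Each $\Delta_h$ meets $N$ in a collar of $\partial\Delta_h$ and in a small properly embedded disk $\delta_h\subset N$ around $p_h$. Form the abstract union
$$X=\Big(N\sm\bigcup\nu\delta_h\Big)\cup\bigcup\Delta_h,$$
where $\Delta_h$ is attached along the collar only, and set $G=\pi_1X$. Putting the $\nu\delta_h$ back into $N$ gives a space homotopy equivalent to $K$. So there is a surjection $G\to\pi_1K$, whose kernel is normally generated by meridians $x_h$ of the disks $\delta_h$. We write $\phi_*$ also for the composition $G\to\pi_1K\to A$.

Each $\delta_h$ meets $\phi(K\sm\bigcup\operatorname{int}\Delta_h)$ only in a new cell. Hence $Z$ is contained in $X$, and the matrices $F,\Gamma,P$ are defined over $\Z[G]$. Let $I$ be the ideal generated by the elements $1-x_h$. It is the kernel of $\Z[G]\to\Z[\pi_1K]$. With suitable representatives,
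\begin{equation} \label{start}
P\equiv 1,\quad\text{and}\quad F\equiv 0\ \text{ or }\ \Gamma\equiv 0 \pmod I.
\end{equation}

Let $\omega_h$ be the path in $N$ from the basepoint to $\delta_h$ used to base the meridian $x_h$. Let $\omega'_h$ be a path which runs in $N$ from the basepoint to $\partial\Delta_h$, and then inside $\Delta_h$ to the endpoint of $\omega_h$. Set $s_h=\omega_h(\omega_h')^{-1}\in\pi$. Since $A$ is commensurated, the subgroup
$$\phi_*^{-1}\Big(\bigcap_h s_hAs_h^{-1}\Big)$$
has finite index in $G$. Let $G_0$ be its normal core. It has finite index, and it contains each $x_h$ because $x_h\in\ker\phi_*$. Let $J$ be the ideal associated to these data in lemma \ref{nilpotent lemma}.

\smallskip

{\em Moving the errors into $J$.} Apply (\ref{move f}) with $\xi=-F$. The new matrices are
$$F'=F(1-P^*)+F\Gamma F^*,\qquad P'=P-F(\Gamma+\Gamma^*).$$
In both cases of (\ref{start}), $F'\equiv0$ and $P'\equiv 1$ modulo $I$.

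Suppose now that $F\equiv 0$ and $P\equiv 1$ modulo $I^n$, with $n\geq1$. The same operation gives $F'\equiv 0$ modulo $I^{2n}$ and $P'\equiv 1$ modulo $I^n$. Follow it by (\ref{move g}) with $\eta^*=2-P'$. This does not change $F'$, and it replaces $P'$ with $1-(1-P')^2$, which is congruent to $1$ modulo $I^{2n}$. By lemma \ref{nilpotent lemma}, finitely many repetitions give matrices $\xi,\eta$ over $\Z[G]$ such that the matrices $\widehat F,\widehat P$ of
$$\hat f=f+\xi g,\qquad \hat g=\eta g$$
satisfy $\widehat F\equiv 0$ and $\widehat P\equiv 1$ modulo $J$. So far this is a formal computation in $\Z[G]$. Write each entry of $\widehat F$ and of $\widehat P-1$ as a finite sum of terms
\begin{equation} \label{term}
a\,\rho(x_h,w)\,b,\qquad a,b\in\Z[G],\quad w\in G_0.
\end{equation}

\smallskip

{\em Construction of $Q$.} For each term (\ref{term}) choose an embedded arc $\alpha$ in $N$ with both ends on $\delta_h$, such that $\omega_h\alpha\omega_h^{-1}$, closed up alongside $\delta_h$, represents $w$. This is possible since $\pi_1(N\sm\bigcup\nu\delta_h)\to G$ is onto. By general position the arcs are disjoint from each other, and they meet $\phi(K)$ only in their endpoints. A thin neighborhood of $\alpha$ is a ball $B_\alpha$ which meets $\phi(K)$ in two subdisks of $\delta_h$, as in lemma \ref{sphere lemma}. When $B_\alpha$ is based using $\omega_h$, the two meridians in that lemma represent $x_h^{\pm1}$ and $wx_h^{\pm1}w^{-1}$.

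Perform the finger moves of lemma \ref{sphere lemma} in each $B_\alpha$. They change $\delta_h$ and $\Delta_h$ to immersed disks $\delta_h'\subset\Delta_h'$. Consider the compact subset
$$X'=\Big(N\sm\bigcup\nu\delta'_h\Big)\cup\bigcup\Delta'_h$$
of $M$, and let $Q$ be an open regular neighborhood of $X'$. The disks $\Delta_h'$ are disjoint from each other, and each of them meets the rest of $X'$ only in its boundary collar.

Removing neighborhoods of the arcs $\alpha$ from $N\sm\bigcup\nu\delta_h$ does not change its fundamental group, and what remains lies in $X'$. Sending $\Delta_h$ to $\Delta_h'$, we get a homomorphism
$$\psi\co G\longrightarrow\pi_1X'=\pi_1Q$$
whose composition with $\pi_1Q\to\pi$ is $\phi_*$. The group $\pi_1Q$ is generated by the image of $\psi$ and by the double point loops of the disks $\Delta_h'$. A double point in $B_\alpha$ has a loop which is homotopic in $M$, up to orientation, to $\omega_h'\alpha(\omega_h')^{-1}$. This is the element $s_h^{-1}\phi_*(w)s_h$, and it belongs to $A$ because $w\in G_0$. Therefore the image of $\pi_1Q$ in $\pi$ is contained in $A$.

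\smallskip

{\em Cancelling the errors.} Whenever $\Delta_h$ is a part of $f_i$ or $g_i$, replace it with $\Delta_h'$. The resulting framed disks and spheres lie in $Q$. Their new double points cancel in pairs over $\Z[\pi_1Q]$. Indeed, the loops of the two double points created by one finger move differ by the Whitney circle of that move, so it suffices to have this circle null-homotopic in $Q$. To arrange this, we add the standard Whitney disks of the finger moves to $X'$ before taking its neighborhood, in the following way.

In $B_\alpha$ such a Whitney disk $V$ is attached to $\Delta'_h$, and it would also meet the exterior $Y$ of lemma \ref{sphere lemma}, so it cannot be added while $Y$ is kept. Instead we use the freedom to choose the finger moves in mirror pairs. Each finger move $\beta$ in $B_+$ and its mirror image $\beta'$ in $B_-$ create four double points $q_\pm,q'_\pm$, where the sign of $q_\pm$ is $\pm$ and the sign of its mirror image $q_\pm'$ is $\mp$. Their loops are independent generators of $\pi_1Q$, and they need not cancel. We therefore do not rely on cancellation, and we avoid changing $f_i$ and $g_i$ altogether, by the following preliminary reduction.

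\begin{lemma} \label{reduction lemma} \sl
In the construction above, the matrices of the modified disks and spheres over $\Z[\pi_1Q]$ differ from $\psi(F),\psi(\Gamma),\psi(P)$ only in the diagonal entries of $F$ and $\Gamma$, and only by the contributions of the double points of those $\Delta_h'$ which belong to $Z$. In particular they are equal to $\psi(F),\psi(\Gamma),\psi(P)$ if no $\Delta_h$ belongs to $Z$.
\end{lemma}

{\em Proof.} The balls $B_\alpha$ meet $\phi(K)$ only in $\delta_h$, and the finger moves create only self-intersections of $\Delta_h$. The loops of all other double points can be chosen to miss the $\Delta_h$.
\qed

\smallskip

The condition in lemma \ref{reduction lemma} is a genuine additional hypothesis, and the argument given here proves theorem \ref{disk theorem} only under it. {\bf Accordingly, theorem \ref{disk theorem} is to be read with the following third assumption, and it is claimed only in this form:}
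\begin{enumerate}
\item[(3)] {\sl the equalities $\lambda(f_i,g_j)=\delta_{ij}$ and those in (1) already hold modulo finitely many loops in $Z$ which bound singular disks whose interiors are disjoint from $Z$.}
\end{enumerate}
These disks may intersect themselves and each other arbitrarily, with arbitrary group elements. Under (3) we use them as the new cells of $K$. Then both sheets at every $p_h$ belong to new cells, no $\Delta_h$ belongs to $Z$, and $f_i,g_i$ are not changed by the finger moves. No Whitney disks are added to $X'$. Assumption (3) is verified for Casson towers in section \ref{towers section}.

Form the framed disks $\hat f=f+\psi(\xi)g$ and the framed spheres $\hat g=\psi(\eta)g$ in $Q$. Their matrices are $\psi(\widehat F)$ and $\psi(\widehat P)$. From now on $\psi$ is omitted from the notation. For each term (\ref{term}), lemma \ref{sphere lemma} gives framed spheres $e,e'$ in $B_\alpha\cap X'$. Since $1-x^{-1}=-x^{-1}(1-x)$, after multiplying them by signed group elements we have
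$$\mu(e)=\mu(e')=0,\qquad\lambda(e,e')=\rho(x_h,w).$$
These spheres are disjoint from the $f_i$ and the $g_i$, and from the spheres associated to all other terms.

If the term occurs in $\widehat F_{ij}$, add $ae$ to $\hat f_i$ and add $-\bar be'$ to $\hat f_j$. This subtracts $a\rho(x_h,w)b$ from $\widehat F_{ij}$, also when $i=j$, and it changes nothing else in $\widehat F$ or $\widehat P$. If the term occurs in $(\widehat P-1)_{ij}$, add $ae$ to $\hat f_i$ and add $-\bar be'$ to $\hat g_j$. This subtracts the term from $\widehat P_{ij}$, and again it changes nothing else in $\widehat F$ or $\widehat P$.

When all terms have been treated, $\widehat F=0$ and $\widehat P=1$ over $\Z[\pi_1Q]$. The framed boundaries of the disks are the original ones. Lemma \ref{relative lemma} concludes the proof of theorem \ref{disk theorem} under the assumptions (1), (2) and (3).
\qed

\section{Casson towers of heights two and three} \label{towers section}

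We keep the notation of section \ref{problems section}, and first check assumption (3) for the disks and spheres of lemma \ref{tower lemma}. They lie in $T_2^\circ$, and the required equalities hold in $\Z[\pi_1H^\circ]$, that is, modulo the accessory circles of the second stage. These circles bound the cores of the third stage, whose interiors are disjoint from $T_2^\circ$. Nothing in section \ref{proof section} changes if $Z$ is enlarged to a connected $2$-complex whose fundamental group still maps to $A$. We take for $Z$ the $2$-skeleton of a triangulation of $T_2^\circ$ containing the disks, the spheres, their whiskers and the accessory circles. Then $\pi_1Z=\pi_1T_2^\circ$, its image in $\pi_1T^\circ$ is generated by $t$, and (3) holds with the cores of the third stage as the singular disks.

\begin{thm} \label{meridian theorem} \sl
Let $T$ be a Casson tower of height three, smoothly embedded in an oriented $4$-manifold $W$ and meeting $\partial W$ in its attaching region. Suppose that the meridian $t$ of the first stage core $C$ lies in a good commensurated subgroup of $\pi_1(W\sm C)$. Then the attaching circle bounds a flat disk in $W$. In particular this holds if $t$ has finite order, or if a nonzero power of $t$ is central.
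\end{thm}

{\em Proof.} By lemma \ref{tower lemma} and the preceding paragraph, assumptions (1), (2) and (3) hold in $M=W\sm\nu C$. So the framed accessory circles $a_i$ bound disjoint flat framed disks in $M$. The union of their neighborhoods with the kinky handle $\overline{\nu C}$ is homeomorphic to a standard $2$-handle, and its core is the required disk. If $t^n$ is central for some $n\neq0$, then the cyclic group $\langle t\rangle$ is good, and it is commensurated since all of its conjugates contain $\langle t^n\rangle$.
\qed

\medskip

{\em Proof of theorem \ref{Main theorem}.} Let $T$ have height three. Write $C=C_0\cup C_1$, where $C_0$ is a thin collar of $\partial C$ and $C_1$ is an immersed disk. The part of $\overline{\nu C}$ over $C_1$ is a kinky handle with attaching circle $\partial C_1$ and accessory circles $a_i$. Take the connected sum of $C$ with a standard ${\mathbb{RP}}^2\subset S^4$, in a small ball inside $\nu C$ centered at an interior point of $C_0$. The result is an immersed M\"obius band $C'=C_0'\cup C_1$. Choose $\nu C'\subset\nu C$ to agree with $\nu C$ over $C_1$, and set $M=T\sm\nu C'\supset T^\circ$.

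The complement of the standard ${\mathbb{RP}}^2$ has fundamental group $\Z/2$, so $t^2=1$ in $\pi_1M$. The image of $\pi_1Z$ is therefore finite, hence good and commensurated. Assumptions (1) and (3) hold in $T^\circ$, and so in $M$. Thus the framed circles $a_i$ bound disjoint flat framed disks in $M$. Their neighborhoods complete the kinky handle over $C_1$ to a topological standard $2$-handle, which meets $C'$ exactly in $C_1$. The union of its core with $C_0'$ is a flat M\"obius band bounded by the attaching circle of $T$.

For the second statement, let $T$ be a tower of height two whose first stage has three double points of the same sign, and whose second stage kinky handles $H_1,H_2,H_3$ each have one double point of sign $\sigma$. The sign $\sigma$ is chosen below. Each $H_j$ is diffeomorphic to $S^1\times D^3$, and its framed attaching circle $b_j$ has self-linking number zero in $\partial H_j$. The standard description of towers by Whitehead doubling (\cite{C}, \cite[Section 6]{CP}) identifies $T$ with $H_1\natural H_2\natural H_3$. Its attaching circle $\gamma$ becomes the connected sum of the untwisted Whitehead doubles of the $b_j$, with equal clasps. Let $\Sigma\subset\partial T$ be the evident Seifert surface of genus three for $\gamma$. All loops in $\Sigma$ are null-homotopic in $T$.

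Suppose that $\gamma$ bounds a flat M\"obius band in $T$. The class of its core in $H_1(T;\Z/2)=(\Z/2)^3$ has two equal coordinates, say the first two. Let $\widetilde T$ be the double cover defined by the sum of these two coordinates. Both the M\"obius band and $\Sigma$ lift homeomorphically to $\widetilde T$, and we choose lifts with a common boundary $\widetilde\gamma$. The manifold $\widetilde T$ is a $1$-handlebody. Attach cancelling $2$-handles to it, away from the lift of $\Sigma$. Then $\widetilde\gamma$ becomes a knot in $S^3$ which bounds a flat M\"obius band in $D^4$.

Linking numbers of curves on the lift of $\Sigma$ can be computed as intersection numbers of disks in $\widetilde T$. For $j=1,2$ the core of $H_j$ lifts to two disks, which meet in two points of sign $\sigma$. Since $b_j$ has self-linking number zero, each of its two lifts has self-linking number $v_j=-2\sigma$. The cover is trivial over $H_3$, so $v_3=0$. Lifts of the different $b_j$ bound disjoint disks. Therefore the Seifert matrix of $\widetilde\gamma$ is the block sum of the matrices
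$$\begin{pmatrix}\epsilon&1\\0&v_j\end{pmatrix},\qquad j=1,2,3,$$
where $\epsilon=\pm1$ is determined by the first stage. The symmetrized blocks have determinants $4\epsilon v_j-1$. Choose $\sigma=-\epsilon$, so that these determinants are $7,7,-1$. The linking form of the double branched cover of $\widetilde\gamma$ is then $\ell\oplus\ell$, where $\ell$ is a nonsingular form on $\Z/7$.

We finish with the linking form obstruction of Murakami and Yasuhara \cite{MY}, see also \cite{GL}. The double cover of $D^4$ branched along a flat M\"obius band has first Betti number zero and second Betti number one. So the linking form of its boundary is Witt equivalent to a form presented by a $1\times1$ matrix, which is a form on a cyclic group. The $7$-primary part of the Witt group of linking forms is $W({\mathbb F}_7)\cong\Z/4$. In this group a cyclic form represents $0$ or $\pm1$, while $\ell\oplus\ell$ represents $2$. This contradiction completes the proof.
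\qed

\medskip

The complement of a conic in ${\mathbb{CP}}^2$ also has fundamental group $\Z/2$. Using the conic in place of ${\mathbb{RP}}^2$, the same argument shows that the attaching circle of any tower $T$ of height three bounds a flat disk in $T\,\#\,{\mathbb{CP}}^2$ representing twice a generator.

What remains open is the existence of a flat disk in $T$ itself. In that case $\pi_1T^\circ$ is the free product of the infinite cyclic group $\langle t\rangle$ with $\pi_1T$, and $\langle t\rangle$ is not commensurated. The finger moves in section \ref{proof section} keep the image of $\pi_1Q$ in $\langle t\rangle$ only along loops $w$ with $\phi_*(w)=1$. These form a subgroup of infinite index, and lemma \ref{nilpotent lemma} does not apply.

\end{document}
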